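\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\np}{{\rm NP}}
\newcommand{\thetatwo}{\ensuremath{\Theta_2^p}}
\newcommand{\sigmatwo}{\ensuremath{\Sigma_2^p}}
\newcommand{\gain}{{\rm gain}}
\newcommand{\poly}{{\rm poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newenvironment{proofs}{\noindent{\bf Proof.}\hspace*{1em}}{\hfill$\Box$\bigskip}
\newcommand{\prob}[3]{\smallskip\par\noindent{\bf Name:} #1\par
\noindent{\bf Given:} #2\par\noindent{\bf Question:} #3\par\smallskip}

\begin{document}
\sloppy

\title{Solving Very Hard Electoral Control Problems\\ Up to a Small Fraction of the Ballots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

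\begin{abstract}
One would expect an election system to be well protected against an attack that is far harder than \np\ to find. The Kemeny rule is a leading example: its winner problem is \thetatwo-complete, and control by adding candidates is \sigmatwo-complete. We show that this hardness collapses once the attacker may cast an arbitrarily small constant fraction of extra ballots. With $m$ candidates, $n$ voters, and $\eps n$ extra ballots, we solve manipulation, bribery, and control by adding or deleting candidates or voters in time $(mn)^{O(\log m)}$. The attacks that we find succeed under the exact Kemeny rule. Assuming the Exponential Time Hypothesis, the logarithm in the exponent is necessary. With no attacker, polynomial time suffices: we compute a ranking that is the unique Kemeny consensus after $\eps n$ copies of it are cast. So the Kemeny winner is easy to find whenever it wins by a constant fraction of the ballots.
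\end{abstract}

\section{Introduction}

An election can be attacked by voters who misreport their preferences, by an agent who bribes them, or by a chair who decides which voters and candidates take part. Bartholdi, Tovey, and Trick~\cite{BTT89,BTT92} proposed computational hardness as a defense against such attacks.

Fitzsimmons, Hemaspaandra, Hoover, and Narv\'aez~\cite{FHHN} showed that this hardness can go well beyond \np. For the Kemeny rule, control by adding candidates is \sigmatwo-complete, and so is control by deleting candidates from a designated set. They asked how problems this hard can be solved, and gave an encoding in answer set programming that reaches roughly ten candidates. Fitzsimmons and Hemaspaandra~\cite{FH} later conjectured \sigmatwo-completeness for Kemeny manipulation. Algorithms with provable guarantees have been developed for the case of few candidates~\cite{KKM}.

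For election systems with easy winner problems, a standard way around hardness is to give the attacker a few more ballots than an optimal attacker needs~\cite{ZPR}. It is not clear why this should help for Kemeny. Sampling the voters does not remove the difficulty, since Kemeny is hard for four voters~\cite{DKNS} and even for three~\cite{Mad,Pet}. The Kemeny score has a polynomial-time approximation scheme~\cite{KS}, but moving one candidate to the top changes a score that is typically of order $nm^2$ by at most $nm$. So a nearly optimal ranking can have the wrong winner. And even checking that a given attack works is \thetatwo-hard~\cite{HSV}.

We show that extra ballots do help, and we determine by how much. Our main contributions are as follows.
\begin{itemize}
\item We give a quasi-polynomial-time algorithm for Kemeny control, bribery, and manipulation with $\eps n$ extra ballots, for every fixed $\eps>0$. To our knowledge it is the first approximation scheme for any of these problems. It also estimates the margin of victory.
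\item We prove a matching $m^{\Omega(\log m)}$ lower bound for manipulation under the Exponential Time Hypothesis, already for a fixed number of voters.
\item We compute in polynomial time a ranking that $\eps n$ extra ballots turn into the unique Kemeny consensus.
\item We derive all three results from one structural lemma. To determine the winner it is enough for a ranking to be approximately optimal, with an error that may grow with the distance from the top.
\end{itemize}

We build on several earlier ideas. Kenyon-Mathieu and Schudy~\cite{KS} combine single-candidate moves with approximation on dense subinstances, and the first step of our structural lemma follows their way of comparing such moves in two nearby rankings. Guessing a sample, solving an assignment program, and rounding it is the method of Arora, Frieze, and Kaplan~\cite{AFK}; see also~\cite{LMM}. Returning an exact optimum of a perturbed instance is what Makarychev and Makarychev~\cite{MM} call a certified algorithm, following the study of stable instances by Bilu and Linial~\cite{BL}.

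\section{Preliminaries}

An election $(C,V)$ has $m\ge2$ candidates and $n\ge1$ voters, and each vote is a ranking of $C$. The \emph{Kemeny score} of a ranking is its total number of pairwise disagreements with the votes. A \emph{consensus} is a ranking of minimum score, and a \emph{winner} is a candidate ranked first by some consensus. The \emph{margin} $D_V(a,b)$ is the number of voters who prefer $a$ to $b$ minus the number who prefer $b$ to $a$. We write $w(a,b)=D_V(a,b)/n$, with $w(a,a)=0$.

For rankings $\tau$ and $\pi$, let $J(\tau,\pi)$ be the set of pairs $(a,b)$ with $a$ above $b$ in $\tau$ and $b$ above $a$ in $\pi$. Passing from $\tau$ to $\pi$ lowers the Kemeny score by $n$ times
\[
\gain(\tau,\pi)=\sum_{(a,b)\in J(\tau,\pi)} w(b,a).
\]
We call $\tau$ \emph{$\kappa$-stable} if $\gain(\tau,\pi)\le\kappa\|J(\tau,\pi)\|$ for all $\pi$. The following is immediate, and restates the fact that manipulators may as well vote the consensus that they want~\cite{FH}.

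\begin{observation}\label{obs}
A ranking $\tau$ is a consensus after $k$ copies of $\tau$ are added if and only if $\tau$ is $(k/n)$-stable. If $\tau$ is a consensus of any election whose margins are all within $k$ of those of $V$, then $\tau$ is $(k/n)$-stable for $V$.
\end{observation}

We treat the attacks together by means of one problem.

\prob{Kemeny-Attack}{An election $(C,V)$, required candidates $C_0\subseteq C$, required voters $V_0\subseteq V$, a preferred candidate $p\in C_0$, and nonnegative integers $m'$, $n'$, and $k$ with $\|C_0\|\le m'\le m$, $\|V_0\|\le n'\le n$, and $k\le n$.}{Are there a \emph{selection} $(C',V')$, meaning $C_0\subseteq C'\subseteq C$ and $V_0\subseteq V'\subseteq V$ with $\|C'\|=m'$ and $\|V'\|=n'$, and $k$ further votes whose addition makes $p$ a winner of $(C',V')$?}

Manipulation is the case $C_0=C$ and $V_0=V$. Bribery~\cite{FHH} of $k$ voters is the case $C_0=C$, $V_0=\emptyset$, and $n'=n-k$. For control by adding or deleting candidates or voters~\cite{BTT92}, we set $k=0$, require everyone whom the chair cannot leave out, and try each value of $m'$ or $n'$ allowed by the chair's limit. For the destructive versions~\cite{HHR}, we also require the despised candidate and try each rival as $p$. The \emph{margin of victory} (see~\cite{Xia}) is the fewest bribes after which a different or an additional candidate wins. It is $0$ if there is a tie.

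\paragraph{Computational Complexity}
The class \thetatwo\ is parallel access to \np, and $\sigmatwo=\np^{\np}$. The Exponential Time Hypothesis (ETH)~\cite{IP} implies that 3SAT with $N$ variables cannot be decided in time $2^{o(N)}$. All of our algorithms are deterministic. Throughout, $\eps$ is the reciprocal of a positive integer.

\section{Complexity Results}

In this section we state our results, which are summarized in Table~\ref{tbl}, and prove the lemma behind them.

\begin{table}[h]
\centering
\caption{Kemeny problems without and with $\eps n$ extra ballots, for fixed $\eps$. The \thetatwo-hardness entries are inherited from the winner problem. For deleting candidates, $(*)$ indicates that the deletable candidates are designated.}
\label{tbl}
\smallskip
\begin{tabular}{l|l|l}
& Exact & With $\eps n$ extra ballots\\ \hline
Winner & \thetatwo-complete~\cite{HSV} & polynomial (Thm~\ref{thm:winner})\\
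Adding, deleting$\,(*)$ candidates & \sigmatwo-complete~\cite{FHHN} & $(mn)^{O(\log m)}$ (Thm~\ref{thm:main})\\
Adding, deleting, bribing voters & \thetatwo-hard & $(mn)^{O(\log m)}$ (Thm~\ref{thm:main})\\
Manipulation & \thetatwo-hard & $(mn)^{O(\log m)}$ (Thm~\ref{thm:main}),\\
& & not $m^{o(\log m)}$ under ETH (Thm~\ref{thm:lower})
\end{tabular}
\end{table}

\begin{theorem}\label{thm:main}
There is an algorithm that takes $\eps$ and an instance of Kemeny-Attack, runs in time $(mn)^{\poly(1/\eps)\log m}$, and does one of the following.
\begin{enumerate}
\item It reports, correctly, that the answer is no.
\item It outputs a selection $(C',V')$ and a ranking $\tau$ of $C'$ such that $p$ is the unique winner whenever at least $k+\lceil\eps n\rceil$ copies of $\tau$ are added to $(C',V')$.
\end{enumerate}
\end{theorem}

Note that the chair's limit is respected exactly, and that $p$ wins under the exact rule. The algorithm distinguishes instances in which control is possible from instances in which $p$ stays more than $\lceil\eps n\rceil$ ballots away from winning, whatever the chair does. So that gap problem is not even \np-hard, unless \np\ has quasi-polynomial-time algorithms.

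The extra ballots can often be absorbed into the attack itself.

\begin{corollary}\label{cor}
The following can be done in time $(mn)^{\poly(1/\eps)\log m}$.
\begin{enumerate}
\item Find a successful manipulation with at most $\lceil\eps n\rceil$ more manipulators than the minimum.
\item Find a successful bribery with at most $\eps n+O(\log m)$ more bribes than the minimum, and estimate the margin of victory within the same error.
\item Find a legal way of adding or deleting voters that makes $p$ the unique winner with no extra ballots, provided that after some legal way $p$ is the unique winner however $\lceil\eps n\rceil$ further voters vote.
\end{enumerate}
\end{corollary}

We prove Theorem~\ref{thm:main} and Corollary~\ref{cor} in Section~\ref{sec:solve}. We mention that the dependence on $1/\eps$ cannot be made quasi-polynomial unless \sigmatwo\ has quasi-polynomial-time algorithms. Indeed, if each vote of an instance of control by adding candidates is repeated $m^2$ times, then one extra ballot cannot create a new winner. The dependence on $m$ is also optimal.

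\begin{theorem}\label{thm:lower}
Assume ETH and fix $\eps<1/5000$. There is a constant $n$ such that no algorithm with running time $m^{o(\log m)}$ distinguishes $n$-voter elections in which $\eps n$ manipulators can make $p$ the unique Kemeny winner from those in which no coalition of at most $n/5000$ manipulators can make $p$ a winner.
\end{theorem}

The reduction encodes about $\log m$ bits at each of about $\log m$ geometrically growing distances from the top of the consensus. The proof is in the appendix. When no particular winner is prescribed, this obstacle disappears.

\begin{theorem}\label{thm:winner}
For every fixed $\eps$, one can compute in polynomial time a ranking $\tau$ that is the unique Kemeny consensus after $\lceil\eps n\rceil$ copies of $\tau$ are added. In particular, if an election has a winner that no $\lceil\eps n\rceil$ further votes can unseat, then this winner can be found in polynomial time.
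\end{theorem}

Stability is a condition on all $m!$ rankings and allows no error. We now replace it by a condition that sampling can handle. Call $\tau$ \emph{$(\kappa,\beta)$-steady} if the following hold for all $t$.
\begin{description}
\item[(S1)] If $\pi$ results from reordering the first $t$ positions of $\tau$, then $\gain(\tau,\pi)\le\kappa\|J(\tau,\pi)\|+\beta t^2$.
\item[(S2)] If $\pi$ results from moving one candidate within the first $t$ positions of $\tau$, then $\gain(\tau,\pi)\le\kappa\|J(\tau,\pi)\|+\beta t$.
\end{description}
A steady ranking may have many flaws far from the top. The danger is that repairing them sets off a chain of changes that reaches the first position. The next lemma shows that $\eps n$ extra ballots stop every such chain.

\begin{lemma}\label{lem:top}
Let $\kappa\ge0$ and $\beta=10^{-8}\eps^5$, and let $\tau$ be $(\kappa,\beta)$-steady. After at least $(\kappa+\eps)n$ copies of $\tau$ are added, the first candidate of $\tau$ is the unique Kemeny winner.
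\end{lemma}

\begin{proofs}
Say that $\lambda n$ copies are added. If $\lambda>1$ then $\tau$ is the unique consensus, so assume $\kappa+\eps\le\lambda\le1$. Name the candidates $1,\dots,m$ in the order of $\tau$. Let $u(a,b)$ be the new margin divided by $n$. Then $u(a,b)=w(a,b)+\lambda$ for $a<b$, and $|u|\le2$. For $\pi$ as in (S1) or (S2) and $J=J(\tau,\pi)$ we have, respectively,
\begin{equation}\label{eq:steady}
\sum_{(a,b)\in J}u(a,b)\ge\eps\|J\|-\beta t^2
\qquad\text{or}\qquad
\sum_{(a,b)\in J}u(a,b)\ge\eps\|J\|-\beta t.
\end{equation}

Let $\sigma$ be any consensus of the new election, and let $\sigma(a)$ be the position of $a$ in it. An \emph{inversion} is a pair $a<b$ with $\sigma(a)>\sigma(b)$. For each integer $t\ge0$ let
\[
P_t=\{a\mid a\le t\},\quad Q_t=\{a\mid\sigma(a)\le t\},\quad X(t)=\|P_t-Q_t\|,\quad F(t)=\sum_{s\le t}X(s).
\]
Thus $\|P_t\triangle Q_t\|=2X(t)$, and $X(t)=0$ for $t\ge m$. Since $X(0)=0$ and $X(s-1)\ge X(s)-1$, we have $F(s)\ge X(s)^2/2$.

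Let $\xi=\eps^2/2200$ and $\alpha=\xi^2/2$. We will show that $F(t)\le\alpha t^2$ for all $t\ge1$. This gives $X(1)<1$, and so $\sigma(1)=1$, as required.

Suppose not. Since $F$ is bounded, there is a largest $t_0$ with $F(t_0)>\alpha t_0^2$. Then
\begin{equation}\label{eq:X}
X(s)\le\sqrt{2F(M)}\le\xi M\qquad\text{whenever }M>t_0\text{ and }s\le M.
\end{equation}

\emph{Step 1: Beyond position $t_0$, no candidate moves far.} Let $a$ be a candidate, $i=\min(a,\sigma(a))$, and $M=\max(a,\sigma(a))$, and assume $M>t_0$. First let $\sigma(a)>a$. Apply (\ref{eq:steady}) to moving $a$ down to position $M$ in $\tau$, and use that moving $a$ up to position $i$ does not improve $\sigma$. This gives
\[
\sum_{b\in P_M-P_{i-1}}u(a,b)\ge\eps(M-i)-\beta M
\qquad\text{and}\qquad
\sum_{b\in Q_M-Q_{i-1}}u(a,b)\le0.
\]
If $\sigma(a)<a$, the same inequalities hold with $u(b,a)$ in place of $u(a,b)$. By (\ref{eq:X}), the two index sets differ in at most $2X(M)+2X(i-1)\le4\xi M$ elements. Since $\beta\le\xi$, we get
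\begin{equation}\label{eq:disp}
M-i\le9\xi M/\eps\le M/2.
\end{equation}
The candidates that form an inversion with $a$ are those in $P_a\triangle Q_{\sigma(a)}$. So $a$ is in at most $(M-i)+2X(M)\le11\xi M/\eps$ inversions.

\emph{Step 2: Some cut is crossed by very few candidates.} Since $F(2t_0)\le4\alpha t_0^2$, there is a $t$ with $t_0<t\le2t_0$ and $X(t)\le4\alpha t_0$. Write $P=P_t$ and $Q=Q_t$. A candidate in $P\triangle Q$ has $i\le t<M$, and so $M\le2t\le4t_0$ by (\ref{eq:disp}). Hence the number $K$ of inversions with a member in $P\triangle Q$ satisfies
\[
K\le8\alpha t_0\cdot44\xi t_0/\eps=352\,\alpha\xi t_0^2/\eps.
\]

\emph{Step 3: There are few inversions above this cut.} Let $J_P$ and $J_Q$ be the sets of inversions inside $P$ and inside $Q$. Reordering the prefix $Q$ of $\sigma$ according to $\tau$ does not improve $\sigma$, so $\sum_{J_Q}u\le0$. Applying (\ref{eq:steady}) to the reordering of the prefix $P$ of $\tau$ according to $\sigma$ gives $\sum_{J_P}u\ge\eps\|J_P\|-\beta t^2$. As $\|J_P\triangle J_Q\|\le K$, it follows that
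\[
\eps\|J_P\|\le\beta t^2+2K.
\]
A candidate $a\le t$ contributes at most $\max(\sigma(a)-a,0)$ to $F(t)$, and it is the smaller member of at least that many inversions. An inversion whose smaller member is in $P$ either lies in $J_P$ or has a member in $P\triangle Q$. Therefore
\[
F(t_0)\le F(t)\le\|J_P\|+K\le\frac{4\beta t_0^2+3K}{\eps}
\le\Bigl(\frac{4\beta}{\eps}+\frac{1056\,\xi}{\eps^2}\,\alpha\Bigr)t_0^2
\le(0.5+0.48)\,\alpha t_0^2.
\]
This contradicts the choice of $t_0$.
\end{proofs}

\noindent{\bf Proof of Theorem~\ref{thm:winner}.}\hspace*{1em}
Let $\beta$ be as in Lemma~\ref{lem:top}. Kenyon-Mathieu and Schudy~\cite{KS} give, for each fixed $\beta>0$, a deterministic polynomial-time algorithm that finds a ranking whose Kemeny score is at most $1+\beta$ times the minimum. Start from any ranking. As long as it lowers the score, either move one candidate, or reorder an interval of positions by running their algorithm on the election restricted to that interval. The score is an integer between $0$ and $nm^2$, so this stops in polynomial time, at some ranking $\tau$.

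In $\tau$, no single move has positive gain, and reordering an interval of length $t$ gains at most $\beta t^2$. So every suffix of $\tau$ is $(0,\beta)$-steady for the election restricted to that suffix. By Lemma~\ref{lem:top}, once the copies are added every consensus starts with the first candidate of $\tau$. The rest of a consensus is a consensus for the remaining candidates, so by induction every consensus equals $\tau$.\hfill$\Box$

\section{Solving Control Problems by Sampling}\label{sec:solve}

In this section we search for a steady ranking that starts with $p$. We cannot hope to recover the consensus produced by a given successful attack, since there may be exponentially many. Instead we cut that consensus into $O(\log m)$ blocks and guess a sample of constant size from each. We then fill the blocks with possibly different candidates that are statistically similar to the samples.

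\subsection{Preliminaries on Sampling and Rounding}

Fix a positive integer $h$ and let $\eta=1/h$. Let $\mathcal F$ be the class of functions on $C$ of the form
\[
f(a)=\theta+\sum_{b\in C}c_b\,w(a,b),\qquad|\theta|\le1,\quad\sum_b|c_b|\le1.
\]
Let $\Phi$ consist of the pointwise maxima of $h$ members of $\mathcal F$, not necessarily distinct. Two distributions on $C$ are \emph{$\delta$-close} if their expectations of each $\varphi\in\Phi$ differ by at most $\delta$. We identify a multiset with the uniform distribution on it.

The next lemma uses that $w$ is an average of rankings. This is why the sample size does not depend on $m$.

\begin{lemma}\label{lem:sample}
Let $r=400h^4$.
\begin{enumerate}
\item Every distribution on $C$ is $\eta$-close to a multiset of $r$ candidates.
\item In time $m^{\poly(h)}\poly(n)$ one can list a set $\Phi_0\subseteq\Phi$ of $m^{\poly(h)}$ functions such that every member of $\Phi$ is pointwise within $4\eta$ of a member of $\Phi_0$.
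\end{enumerate}
\end{lemma}

We also need pipage rounding with a concave pessimistic estimator (see~\cite{AS,GKPS,HO}), in the following form. Both lemmas are proved in the appendix.

\begin{lemma}\label{lem:round}
Let $x_{aj}\ge0$, for $a\in A$ and $1\le j\le L$, be rationals such that each $s_j=\sum_ax_{aj}$ is an integer and $\sum_jx_{aj}\le1$ for each $a$. Let $\Psi$ be a finite nonempty set of rational-valued functions from $A$ to $[-2,2]$, and let $0<\eta\le1$ be rational. In polynomial time one can find disjoint sets $B_1,\dots,B_L\subseteq A$ such that
\begin{enumerate}
\item $\|B_j\|=s_j$, and $a\in B_j$ only if $x_{aj}>0$,
\item every $a$ with $\sum_jx_{aj}=1$ is in one of the sets, and
\item $\bigl|\sum_{a\in B_j}\varphi(a)-\sum_ax_{aj}\varphi(a)\bigr|\le\eta s_j$ whenever $\varphi\in\Psi$ and $s_j\ge64\eta^{-2}\ln(2L\|\Psi\|)$.
\end{enumerate}
\end{lemma}

\subsection{Selecting and Ranking the Candidates}

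Given $C_0$, $m'$, and $p$, call a ranking \emph{eligible} if it starts with $p$ and ranks a set of exactly $m'$ candidates that includes $C_0$. Stability and steadiness of such a ranking refer to the election restricted to that set.

\begin{lemma}\label{lem:find}
Let $0\le\kappa\le1$ and $0<\beta\le1$. In time $m^{\poly(1/\beta)\log m}\poly(n)$ one can either find an eligible $(\kappa,\beta)$-steady ranking or conclude that there is no eligible $\kappa$-stable ranking.
\end{lemma}

\begin{proofs}
Let $h=\lceil52/\beta\rceil$, and let $\eta$, $r$, and $\Phi_0$ be as above. Let $s^*$ be an integer with $64\eta^{-2}\ln(2m\|\Phi_0\|)\le s^*\le\poly(h)\log m$.

\emph{Blocks.} Divide the positions $1,\dots,m'$ into consecutive blocks of sizes $s_1,\dots,s_L$, and write $e_j=s_1+\dots+s_j$. We take $s_j=\min(\lfloor\eta e_{j-1}\rfloor,\,m'-e_{j-1})$ if this number is at least $s^*$, and call the block \emph{large}. Otherwise we take $s_j=1$. There are $O(hs^*)$ singleton blocks and $O(h\log m)$ large blocks, and always
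\begin{equation}\label{eq:size}
s_j-1\le\eta e_{j-1}.
\end{equation}
So the first $j$ blocks contain at most $\eta e_j^2/2$ pairs that lie in a common block. Also, if position $t$ is in block $j$, then $e_j\le2t$.

\emph{A coarse version of (S1).} For distributions $\mu_1,\dots,\mu_j$ on $C$, define
\[
\Gamma_j(\mu)=\max_{\psi_1,\dots,\psi_j:\,C\to\{1,\dots,h\}}\ \sum_{i<l\le j}s_is_l\,
\E_{a\sim\mu_i,\,b\sim\mu_l}\Bigl[\mathbf 1[\psi_l(b)<\psi_i(a)]\,(w(b,a)-\kappa)\Bigr].
\]
We think of $\psi$ as sending each candidate to one of $h$ new levels. We claim that if $\mu_i$ and $\mu'_i$ are $\delta$-close for every $i$, then
\begin{equation}\label{eq:hybrid}
|\Gamma_j(\mu)-\Gamma_j(\mu')|\le\delta e_j^2.
\end{equation}
Replace the distributions one at a time. When replacing $\mu_i$, fix all $\psi_l$ with $l\ne i$. The terms that involve block $i$ add up to $s_ie_j\,\E_{a\sim\mu_i}f_{\psi_i(a)}(a)$, where
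\[
f_z(a)=\sum_{l<i}\frac{s_l}{e_j}\E_{b\sim\mu_l}\bigl[\mathbf 1[z<\psi_l(b)](w(a,b)-\kappa)\bigr]
+\sum_{i<l\le j}\frac{s_l}{e_j}\E_{b\sim\mu_l}\bigl[\mathbf 1[\psi_l(b)<z](-w(a,b)-\kappa)\bigr].
\]
Each $f_z$ is in $\mathcal F$. The best $\psi_i$ gives these terms the value $s_ie_j\,\E_{\mu_i}\max_zf_z$, and $\max_zf_z\in\Phi$. So the replacement changes $\Gamma_j$ by at most $\delta s_ie_j$. Summing over $i$ proves (\ref{eq:hybrid}).

\emph{The algorithm.} A \emph{guess} consists of a multiset $S_j$ of $r$ candidates for each large block and a single candidate $S_j$ for each singleton block, with $S_1=\{p\}$. Let $\widehat w_l(a)$ be the average of $w(a,b)$ over $b\in S_l$. Say that $a$ \emph{fits} block $j$ if
\[
\sum_{l=i}^{j-1}s_l\bigl(\widehat w_l(a)-\kappa\bigr)\le3\eta e_j\ \text{ for all }i<j,
\qquad
\sum_{l=j+1}^{i}s_l\bigl(-\widehat w_l(a)-\kappa\bigr)\le3\eta e_i\ \text{ for all }i>j.
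\]
The guess \emph{passes} if $\Gamma_j(S)\le2\eta e_j^2$ for all $j$ and the following linear program in variables $x_{aj}\ge0$ is feasible.
\begin{itemize}
\item $\sum_ax_{aj}=s_j$ for each $j$, and $\sum_jx_{aj}\le1$ for each $a$, with equality if $a\in C_0$.
\item $x_{aj}=0$ unless $a$ fits block $j$.
\item $x_{aj}=1$ if block $j$ is a singleton and $S_j=\{a\}$.
\item $\bigl|\frac1{s_j}\sum_ax_{aj}\varphi(a)-\E_{S_j}\varphi\bigr|\le\eta$ for each large block $j$ and each $\varphi\in\Phi_0$.
\end{itemize}
We try all guesses. If none passes, we conclude that there is no eligible $\kappa$-stable ranking. Otherwise we round a feasible solution by Lemma~\ref{lem:round}, with $\Psi=\Phi_0$. We output the ranking $\tau$ that lists $B_1,\dots,B_L$ in this order, with each $B_j$ ordered arbitrarily.

A guess names $\poly(h)\log m$ candidates. So there are $m^{\poly(h)\log m}$ guesses, and $\Gamma_j(S)$ can be computed in time $m^{\poly(h)}\poly(n)$ by trying all levels for the named candidates. This gives the running time.

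\emph{A stable ranking yields a guess that passes.} Let $\sigma$ be eligible and $\kappa$-stable, with blocks $B^*_1,\dots,B^*_L$. For a singleton block let $S_j=B^*_j$. For a large block let $S_j$ be $\eta$-close to $B^*_j$, using Lemma~\ref{lem:sample}.

Given levels for the first $j$ blocks, sort the first $e_j$ candidates of $\sigma$ by level, breaking ties by $\sigma$. By stability, the sum of $w(b,a)-\kappa$ over the reversed pairs $(a,b)$ is at most $0$. The definition of $\Gamma_j$ omits only pairs in a common block, each of which contributes at least $-2$. So $\Gamma_j(B^*)\le\eta e_j^2$, and $\Gamma_j(S)\le2\eta e_j^2$ by (\ref{eq:hybrid}).

Next let $a\in B^*_j$, and move $a$ to the top of block $i<j$. By stability, the sum of $w(a,b)-\kappa$ over the candidates $b$ that it passes is at most $0$. By (\ref{eq:size}), at most $\eta e_j$ of them are in its own block. So the sum over blocks $i,\dots,j-1$ is at most $2\eta e_j$. Replacing these blocks by their samples adds at most $\eta e_j$. Downward moves are symmetric, and so $a$ fits block $j$. Hence the incidence vector of the sets $B^*_j$ satisfies the linear program.

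\emph{Every output is steady.} The output $\tau$ is clearly eligible. For a singleton block, $B_j=S_j$. For a large block, the expectations under $B_j$ and $S_j$ differ by at most $2\eta$ on $\Phi_0$. So $B_j$ and $S_j$ are always $10\eta$-close.

For (S1), let $\pi$ reorder the first $t$ positions, where $t$ is in block $j$. Give each of the first $e_j$ candidates the level $\lceil h\pi(a)/e_j\rceil$, where $\pi(a)$ is its position in $\pi$. At most $\eta e_j^2/2$ pairs share a level, and at most $\eta e_j^2/2$ share a block. The other pairs of $J(\tau,\pi)$ are counted in $\Gamma_j(B)$. Since $w(b,a)-\kappa\le1$, we get from (\ref{eq:hybrid}) that
\[
\gain(\tau,\pi)-\kappa\|J(\tau,\pi)\|\le\Gamma_j(B)+\eta e_j^2\le(2+10+1)\eta e_j^2\le52\eta t^2\le\beta t^2.
\]

For (S2), move a candidate $a$ within the first $t$ positions. It passes a run of complete blocks next to its own, and by (\ref{eq:size}) at most $2\eta t$ other candidates. Since $a$ fits its block, the complete blocks contribute at most $(3\eta+10\eta)\cdot2t$ to $\gain(\tau,\pi)-\kappa\|J(\tau,\pi)\|$. The total is at most $28\eta t\le\beta t$.
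\end{proofs}

\subsection{Selecting the Voters}

Only the margins matter for Kemeny, and so a logarithmic sample of the voters is enough.

\begin{lemma}\label{lem:list}
Given $V_0\subseteq V$, $n'$, and $0<\delta\le1$, one can list in time $(mn)^{O(\delta^{-2}\log m)}$ sets $V'$ with $V_0\subseteq V'\subseteq V$ and $\|V'\|=n'$, so that for every such set $V^*$ some listed $V'$ has all its margins within $\delta n'$ of those of $V^*$.
\end{lemma}

\begin{proofs}
Let $j=n'-\|V_0\|$ and $s=\lceil c\,\delta^{-2}\log m\rceil$, for a sufficiently large absolute constant $c$. If $j\le s$, list all choices. Otherwise, for each multiset $S$ of $s$ voters from $V-V_0$, use linear programming to look for weights in $[0,1]$ on $V-V_0$ that sum to $j$ and whose weighted margins are all within $\delta j/3$ of $(j/s)D_S$. If they exist, round them by Lemma~\ref{lem:round}, with $L=1$, $\eta=\delta/3$, and one function $v\mapsto D_{\{v\}}(a,b)$ for each pair of candidates. List the resulting set together with $V_0$.

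By Hoeffding's inequality and a union bound over the pairs, some sample $S$ from $V^*-V_0$ makes the incidence vector of $V^*-V_0$ feasible. The set listed for this $S$ has margins within $3\cdot\delta j/3\le\delta n'$ of those of $V^*$.
\end{proofs}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}\hspace*{1em}
If $k\ge n'$, output any selection and any ranking that starts with $p$. Otherwise let $\kappa=\min(1,\,k/n'+\eps/2)$ and $\beta=10^{-8}(\eps/2)^5$. For each $V'$ listed by Lemma~\ref{lem:list} with $\delta=\eps/2$, run the algorithm of Lemma~\ref{lem:find} on $(C,V')$. If some run finds a ranking $\tau$, output $\tau$, its set of candidates, and $V'$. Since $(\kappa+\eps/2)n'\le k+\eps n$, this output is correct by Lemma~\ref{lem:top}. If no run finds a ranking, report no.

Suppose that the answer is yes, with voters $V^*$ and with a consensus $\sigma$ that starts with $p$. Some listed $V'$ has margins within $k+\eps n'/2$ of those of the attacked election. By Observation~\ref{obs}, and since every ranking is $1$-stable, $\sigma$ is an eligible $\kappa$-stable ranking for $V'$. So the run for $V'$ finds a ranking.\hfill$\Box$\bigskip

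\noindent{\bf Proof of Corollary~\ref{cor}.}\hspace*{1em}
For part~1, try $k=0,1,\dots,n$ and stop at the first output.

For part~2, let $j$ be an even integer with $\eps n+16\ln m+2\le j\le\eps n+O(\log m)$. For $k=0,1,\dots$, apply Theorem~\ref{thm:main} with $\eps/2$ to the instance that has $C_0=C$ and $V_0=\emptyset$, keeps $n-k-j$ voters, and adds $k+j/2$ votes. If $k+j\ge n$, bribe everyone instead. Since $\lceil\eps n/2\rceil\le j/2$, any output gives a successful bribery of $k+j$ voters, all of whom vote $\tau$.

We show that there is an output if $k$ bribes suffice and $k+j<n$. Let $V^*$ be the $n-k$ unbribed voters, and let $\sigma$ be a resulting consensus that starts with $p$. Choose $j$ voters $W\subseteq V^*$ at random. By Hoeffding's inequality, except with probability less than $m^2e^{-j/8}\le1$, every margin of $W$ is within $j/2$ of $j/(n-k)$ times the corresponding margin of $V^*$. For such a $W$ and any $J=J(\sigma,\pi)$, Observation~\ref{obs} gives
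\[
\sum_{(a,b)\in J}D_{V^*-W}(b,a)\le\Bigl(1-\frac j{n-k}\Bigr)k\|J\|+\frac j2\|J\|\le\Bigl(k+\frac j2\Bigr)\|J\|.
\]
So the instance is a yes-instance. The margin of victory is the second smallest of the $m$ bribery costs, and we can estimate each of these.

For part~3, take each legal $n'\ge1$ and each $V'$ listed by Lemma~\ref{lem:list} with $\delta=\eps/2$. For each rival of $p$, apply Theorem~\ref{thm:main} with $\eps/2$ to the question of whether that rival wins $(C,V')$. Output $V'$ if all of these runs report no, in which case $p$ is the unique winner. Let $V^*$ be the promised electorate, and let the listed $V'$ have margins within $\lfloor\eps n/2\rfloor$ of it. If a run for $V'$ did not report no, then a rival would win an election whose margins are within $\lfloor\eps n/2\rfloor+\lceil\eps n/2\rceil\le\lceil\eps n\rceil$ of those of $V^*$. By Observation~\ref{obs}, this contradicts the promise.\hfill$\Box$

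\section{Future Work}

Our constants are far too large for the algorithms to be run as stated. It would be interesting to know how many extra ballots the local search of Theorem~\ref{thm:winner} needs on real data. We have not treated control by partition, or Young and Dodgson elections. Our lower bound is for manipulation, and we leave open whether the margin of victory can be estimated within $\eps n+O(\log m)$ in polynomial time.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:sample}}

Draw $a_1,\dots,a_r$ independently from the distribution, and let $\rho_1,\dots,\rho_r$ be independent uniform signs. For a class $\mathcal H$ of functions, let $R(\mathcal H)=\E\sup_{f\in\mathcal H}\frac1r\sum_i\rho_if(a_i)$. We use two standard facts~\cite[Chapters 3 and 9]{MRT}.
\begin{itemize}
\item The expected supremum over $\mathcal H$ of the sample mean minus the true mean is at most $2R(\mathcal H)$. The same holds for the opposite difference.
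\item The class of pointwise maxima of $h$ members of $\mathcal H$ has $R$ at most $hR(\mathcal H)$.
\end{itemize}

Fix the sample and a voter $v$, and sort the sample by the preference of $v$. For each $b$, the sum $\sum_i\rho_iD_{\{v\}}(a_i,b)$ is a prefix sum of the signs minus a suffix sum. By Doob's inequality, the expected maximum of its absolute value over $b$ is at most $4\sqrt r$. Averaging over the voters gives $\E\max_b|\sum_i\rho_iw(a_i,b)|\le4\sqrt r$. Since $\E|\sum_i\rho_i|\le\sqrt r$, we have $R(\mathcal F)\le5/\sqrt r$.

Both one-sided suprema over $\Phi$ are nonnegative, because $\Phi$ contains the zero function. So the expected largest absolute error on $\Phi$ is at most $4R(\Phi)\le20h/\sqrt r=\eta$. This proves part~1.

For part~2, write $f\in\mathcal F$ as
\[
f(a)=\theta+\lambda_+\E_{b\sim\mu_+}w(a,b)-\lambda_-\E_{b\sim\mu_-}w(a,b),
\]
where $\lambda_\pm\ge0$ and $\lambda_++\lambda_-\le1$. For each $a$, the function $b\mapsto w(a,b)=-w(b,a)$ is in $\Phi$. So by part~1 we can replace $\mu_+$ and $\mu_-$ by multisets of size $r$, changing $f$ by at most $\eta$ at every point. Rounding $\theta$, $\lambda_+$, and $\lambda_-$ toward zero to multiples of $\eta$ costs at most $3\eta$ more and stays within $\mathcal F$. There are $O(h^3m^{2r})$ resulting functions. Let $\Phi_0$ consist of the maxima of $h$ of them.\hfill$\Box$

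\subsection{Proof of Lemma~\ref{lem:round}}

Add a column $x_{a0}=1-\sum_jx_{aj}$, so that all row and column sums are integers. We will preserve these sums. So we may add $2$ to each $\varphi$ and assume that its values are in $[0,4]$. Let $\lambda=\eta/32$ and
\[
\Xi(y)=\sum_{j=1}^L\ \sum_{\varphi\in\Psi}\ \sum_{\pm}\ \prod_{a\in A}\frac{1\pm\lambda y_{aj}\varphi(a)}{1\pm\lambda x_{aj}\varphi(a)}.
\]
Start with $y=x$, where $\Xi=2L\|\Psi\|$.

As long as $y$ has fractional entries, they form a bipartite graph with no vertex of degree one, and so contain a cycle. Add $z$ and $-z$ alternately along the cycle. In each product, either no factor changes, or exactly two change, linearly and in opposite directions. So $\Xi$ is concave in $z$. Move $z$ to an end of its feasible interval at which $\Xi$ has not increased. This makes one more entry integral and keeps a common denominator for the entries.

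At the end, $y$ defines sets with properties~1 and~2, and every product is at most $2L\|\Psi\|$. Using $e^{z-z^2}\le1+z\le e^z$ for $|z|\le1/2$, we get
\[
\lambda\Bigl|\sum_a(y_{aj}-x_{aj})\varphi(a)\Bigr|\le\ln(2L\|\Psi\|)+16\lambda^2s_j.
\]
Dividing by $\lambda$ gives property~3.\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:lower}}

Given a 3cnf formula with $N$ variables, we construct in time $2^{O(\sqrt N)}$ an election with $m=2^{O(\sqrt N)}$ candidates. It is of the first kind if the formula is satisfiable, and of the second kind otherwise. An $m^{o(\log m)}$ algorithm would then decide 3SAT in time $2^{o(N)}$.

\paragraph{Threshold clauses}
Let $\ell=\lceil\sqrt N\rceil$ and $d=2^\ell$. After padding, split the variables into $\ell$ groups of size $\ell$, and number the assignments of each group $1,\dots,d$. For group $i$ take two variables $x_i$ and $y_i$ with values in $\{1,\dots,d\}$. The clauses $(x_i\le a\vee y_i>a)$ and $(x_i>a\vee y_i\le a)$, for all $a$, force $x_i=y_i$. For each original clause, and each choice of values $a_i$ for its at most three groups that falsifies it, add the clause $\bigvee_i(x_i\le a_i-1\vee y_i>a_i)$.

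The new formula is satisfiable if and only if the original one is. It has $2^{O(\sqrt N)}$ clauses, each with at most six literals on distinct variables. Rename its variables $z_1,\dots,z_{2\ell}$.

\paragraph{The election}
Let $\beta=10^{-8}\eps^5$. There is one candidate for each clause, and one \emph{guard} for each variable. We call these $q$ candidates the \emph{challengers}. Let $t_1=\lceil10^7q^2/\beta\rceil$ and $t_{i+1}=10t_i$. The other candidates form \emph{layers}.
\begin{itemize}
\item $T_0$ has $t_1$ candidates, the first of which is $p$.
\item For $1\le i\le2\ell$, the layer $G_i$ has $t_i$ candidates of each \emph{value} in $\{1,\dots,d\}$, and $T_i$ has $8t_i$ candidates.
\item With $m_0$ the number of candidates defined so far, including challengers, $Y$ has $10^5m_0^2$ candidates and $Z$ has $\lceil(m_0+\|Y\|)/\beta\rceil$.
\end{itemize}
Fix a \emph{reference order} that lists the challengers and then $T_0,G_1,T_1,\dots,G_{2\ell},T_{2\ell},Y,Z$. Each candidate has a margin of one unit over each later candidate, with these exceptions.
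\begin{enumerate}
\item The $i$th guard has margin $-1$ over each member of $G_i$.
\item A clause that contains $z_i$ has margin $-1$ over each member of $T_i$.
\item A clause that contains $z_i$ has margin $40$ over each member of $G_i$ whose value falsifies its literal on $z_i$.
\item Each member of each $G_i$ has margin $0$ over each member of $Z$.
\end{enumerate}

We realize these margins with a unit of four votes, using canceling pairs of votes in the manner of McGarvey~\cite{McG}. Suppose that the candidates are partitioned into parts, and that each part is ranked and split into sides $A$ and $B$. Take two votes that list the parts in opposite orders, each part according to its ranking. Take two more that list the parts in opposite orders, each part as $A$ reversed followed by $B$ reversed. Together these add one unit to the margin of $a\in A$ over $b\in B$ when $a$ is above $b$ in the ranking of a common part. They change nothing else.

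Start with four copies of the reference order, and use this gadget as follows. Candidates not mentioned form singleton parts.
\begin{itemize}
\item For exception~1, use it twice, with $A=G_i$ above the $i$th guard.
\item For exception~2, use it twice for each $j\le6$, with $A=T_i$ above the clauses whose $j$th literal is on $z_i$.
\item For exception~3, use it $39$ times for each $j\le6$ and each direction of inequality. Here $B=G_i$, and $A$ is the set of clauses whose $j$th literal is on $z_i$ and has that direction. Sort $G_i$ by value so that falsifying values come last, and insert each clause just before the values that falsify its literal.
\item For exception~4, use it once, with $A=Z$ above all of the $G_i$.
\end{itemize}
This makes $4(1+2+12+468+1)=4\cdot484$ votes. Repeat all votes $1/\eps$ times. Then $n$ is a constant, $\eps n$ is an integer, and a unit is $n/484$ votes.

\paragraph{If the formula is satisfiable}
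Fix a satisfying assignment. Call a member of $G_i$ \emph{unused} if its value differs from that of $z_i$. List the nonchallengers in reference order, except that the unused ones go last. Exactly $t_i$ candidates precede the used members of $G_i$.

For a challenger, consider the sums of its margins over the prefixes of this list. For the $i$th guard, the sum is $0$ after the used members of $G_i$. For a clause with a true literal on $z_i$, the sum after $T_i$ is at most
\[
t_i+39(t_1+\dots+t_{i-1})+t_i-8t_i<0.
\]
The sum is positive on nonempty prefixes of $T_0$. So for each challenger the minimum is attained at a point after $T_0$, and we insert the challenger there. Call the resulting ranking $\tau$.

We check that $\tau$ is $(0,\beta)$-steady. Call the challengers and the unused candidates \emph{special}. The challengers come after position $t_1\ge q/\beta$, and the unused candidates come after position $\|Z\|\ge m_0/\beta$. So at most $\beta t$ of the first $t$ candidates are special. Reversing a pair with no special member gains nothing, and reversing any pair gains at most $1$. This proves (S1), and it proves (S2) for moves of nonspecial candidates. A challenger gains nothing in total against the nonchallengers that it passes, and at most $q\le\beta t_1$ against the challengers. An unused candidate gains nothing against $Z$, and at most $m_0+\|Y\|\le\beta\|Z\|$ against the rest. So (S2) holds for these as well. By Lemma~\ref{lem:top}, $\eps n$ manipulators who vote $\tau$ make $p$ the unique winner.

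\paragraph{If manipulation is possible}
Suppose that after at most $n/5000$ votes are added, some consensus $\sigma$ starts with $p$. Let $u$ denote the new margins, in units. Each is within $0.1$ of its old value, and $|u|\le41$.

We use the following fact twice.

\smallskip\noindent
$(\dagger)$\ \emph{Suppose that a prefix of $\sigma$ consists of disjoint sets $A$ and $B$ and at most $f$ other candidates, and that $u(a,b)\ge0.9$ for all $a\in A$ and $b\in B$. Then the number $I$ of such pairs with $b$ above $a$ is at most $10^4f^2$.}
\smallskip

To see this, mark the point in $\sigma$ just after the first $\|A\|$ members of $A\cup B$. Say that $x$ members of $B$ precede it. Then $x$ members of $A$ follow it, and so $x^2\le I$. Move these $2x$ candidates to the marked point, with those of $A$ first, keeping the order within $A$ and within $B$. This corrects all $I$ pairs and changes at most $2xf$ other pairs. As $\sigma$ is optimal, $0.9I\le82xf\le82f\sqrt I$, which proves $(\dagger)$.

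First apply $(\dagger)$ to all of $\sigma$, with $A=Y$, $B=Z$, and $f=m_0$. It shows that every member of $Z$ is below at least $9\cdot10^4m_0^2$ members of $Y$. Suppose that a challenger or a member of some $T_i$ were below a member of $Z$. Moving it to the top would gain at least $0.9\cdot9\cdot10^4m_0^2-41m_0>0$, which is impossible. So the shortest prefix $R$ of $\sigma$ that contains all challengers and all of the $T_i$ avoids $Z$. Let $G'_i=G_i\cap R$.

Now apply $(\dagger)$ to $R$, with $f=q$, splitting the layers into earlier and later ones. Let $H=10^4q^2$, so that $t_1\ge1000H$. We find that a prefix of $R$ that meets a layer contains all but $H$ of the members of $R$ in earlier layers.

For a challenger $c$, let $U_c$ be the set of candidates above $c$ in $\sigma$. By optimality, $\sum_{b\in U_c}u(c,b)\le0$. For the highest challenger, $U_c$ contains $p$ and no challenger, and so it cannot be a subset of $T_0$. Hence $U_c$ meets a layer after $T_0$ for every challenger $c$.

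For a layer $\Lambda$, let $\Sigma_c(\Lambda)$ be the sum of $u(c,b)$ over the members of $R$ in the layers up to and including $\Lambda$. Let $\Lambda$ be the last layer that $U_c$ meets, and let $\Lambda^-$ be the layer before it. Since $u(c,\cdot)$ has constant sign on each layer,
\[
0\ge\sum_{b\in U_c}u(c,b)\ge\min\bigl(\Sigma_c(\Lambda^-),\Sigma_c(\Lambda)\bigr)-41H-41q.
\]
So $\Sigma_c\le t_1/10$ at some layer. Consider the first such layer. It is not $T_0$, because $\Sigma_c(T_0)\ge0.9t_1$, and therefore $u(c,\cdot)$ is negative on it.

For the $i$th guard, this layer must be $G_i$. Since $\|T_{i-1}\|\ge0.8t_i$, we get $0.72t_i-1.1\|G'_i\|\le0.1t_i$, and so $\|G'_i\|>t_i/2$. Give $z_i$ a median of the values in $G'_i$.

For a clause $c$, the layer must be $T_i$ for some $z_i$ that occurs in $c$, and $\Sigma_c(T_i)<\Sigma_c(T_{i-1})$. Let $g$ be the number of members of $G'_i$ whose value falsifies the literal of $c$ on $z_i$. Then $39.9g-1.1\cdot8t_i<0$, and so $g<t_i/4<\|G'_i\|/2$. If the median falsified this threshold literal, then at least half of $G'_i$ would. So the literal is true. Thus every clause is satisfied.\hfill$\Box$

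\end{document}
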